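\documentclass{article}
\usepackage{amsmath,amssymb,color,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\definecolor{shadecolor}{rgb}{0.93,0.93,0.86}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{\bf From the Pearcey gap probability to two Airy gap probabilities: a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola and Cafasso showed, by nonlinear steepest descent, that at large time $\tau$ the probability of a large gap in the Pearcey process factorizes into two Airy gap probabilities. We give a short elementary proof. After one branch of the Pearcey contour is reflected onto the other, the kernel on the whole gap becomes exactly an Airy double integral with a perturbed integrand. Taking absolute values and applying Hadamard's inequality then yields the theorem, on its full range of uniformity and for arbitrary Borel sets. The relative error obtained is $\mathcal O(\tau^{-2/3})$ instead of $\mathcal O(\tau^{-1/6})$, and a parity argument lowers it to $\mathcal O(\tau^{-4/3})$.
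\end{abstract}

\tableofcontents

\section{Introduction and description of results}

The eigenvalues of a large Hermitian random matrix near a regular edge of the spectrum are described by the Airy kernel
\[
K_{\Ai}(s,t):=\frac{\Ai(s)\Ai'(t)-\Ai'(s)\Ai(t)}{s-t}=\int_0^\infty\Ai(s+u)\Ai(t+u)\,\dd u .
\]
Tracy and Widom \cite{TWAiry} computed its Fredholm determinant on a half-line in terms of the Hastings--McLeod solution $q$ of Painlev\'e II:
\begin{equation}\label{TW}
F_2(s):=\det\big(\Id-K_{\Ai}|_{[s,\infty)}\big)=\exp\Big(-\int_s^\infty(x-s)q(x)^2\,\dd x\Big).
\end{equation}
Where a gap opens inside the spectrum one finds instead the Pearcey kernel $K_P(x,y;\tau)$ \cite{BH,TWPearcey}, recalled in Sect.~\ref{secP}. As the time $\tau$ grows the gap widens, and its two ends should behave as independent regular edges. Bertola and Cafasso \cite{BC} proved this. With
\begin{equation}\label{scaling}
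\tau=3\Lambda^6,\qquad a_\pm(s):=\pm\big(2\Lambda^9-3^{1/3}\Lambda s\big),
\end{equation}
their theorem states that, as $\Lambda\to\infty$,
\begin{equation}\label{BCthm}
\det\big(\Id-K_P|_{[a_-(\rho),a_+(\sigma)]}\big)=F_2(\rho)F_2(\sigma)\big(1+\mathcal O(\Lambda^{-1})\big),
\end{equation}
uniformly for $K_1\le\rho,\sigma\le 3^{-1/3}K_2\Lambda^8$, where $K_1\in\R$ and $K_2<2$ are fixed. They also state a version for several intervals and indicate its proof.

In \cite{BC} the determinant is identified with the tau function of a $3\times3$ Riemann--Hilbert problem. This is analyzed by the Deift--Zhou method with two Painlev\'e II parametrices; a differential identity is then integrated, and a separate saddle point analysis fixes the constant of integration. Girotti \cite{Gir} later treated the tacnode process along the same lines. We know of no other proof of \eqref{BCthm} in the literature.

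Near {\em one} end of the gap, direct arguments are known. Adler, Cafasso and van Moerbeke \cite{ACvM} rescale the double integral at its degenerate saddle point. With the help of a PDE they obtain one- and two-time Airy gap probabilities, with error $\mathcal O(\tau^{-4/3})$. Neuschel and Venker \cite{NV} observe that the recentered Pearcey kernel is an Airy kernel with an added quartic term in the phase, and prove its convergence to $K_\Ai$. For {\em two} edges, it is natural to view the kernel as a $2\times2$ matrix which becomes diagonal in the limit. We take this idea from Bornemann's proof \cite{Bor} of the asymptotic independence of the extreme GUE eigenvalues, a result of \cite{BDN}; see \cite{HHN} for Wishart matrices.

To reach \eqref{BCthm} in this way one must control all four entries of the matrix kernel across the entire gap, whose length in Airy units is of order $\Lambda^8$. Our contribution is to observe that one exact identity (Prop.~\ref{exact}) does so. It comes from the evenness of the quartic potential, and it writes the four entries as integrals over the same two contours, which depend neither on $\Lambda$ nor on the position in the gap. No contour has to be cut into local and distant parts, and there is no constant of integration to determine.

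Sections \ref{secF} and \ref{secA} contain two standard estimates. The identity is derived in Sect.~\ref{secP}. The factorization is stated and proved in Sect.~\ref{secM}, for one interval in Thm.~\ref{main1} and for general sets in Thm.~\ref{main2}, with error $\mathcal O(\Lambda^{-4})$ and with $K_2=2$ allowed. Appendix \ref{app}, which is not needed for these theorems, improves the error to $\mathcal O(\Lambda^{-8})$. No result of \cite{BC} is used.

\medskip
\noindent{\bf Notation.} We fix $K_1\in\R$ and let $\Lambda\ge1$. The letter $C$ denotes positive constants that depend only on $K_1$. The indices $\alpha,\beta$ are signs, identified with $\pm1$.

\section{Fredholm determinants of exponentially decaying kernels}\label{secF}

The determinant of a kernel $M$ on a set $S$ is given by the Fredholm series
\[
D_S(M):=\det\big(\Id-M|_S\big)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{S^n}\det\big[M(\xi_i,\xi_j)\big]_{i,j=1}^n\,\dd\xi_1\cdots\dd\xi_n .
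\]
Let $X:=\{-,+\}\times[K_1,\infty)$, with Lebesgue measure on each half-line. We write a kernel on $X$ as a $2\times2$ matrix $M_{\alpha\beta}(s,t)$, and set
\[
\|M\|:=\max_{\alpha,\beta}\ \sup_{s,t\ge K_1}\e^{(s+t)/2}\,|M_{\alpha\beta}(s,t)| .
\]
The next lemma is classical (compare \cite[Lemma 3.4.5]{AGZ}).

\begin{lemma}\label{hadamard}
If $\|M\|,\|N\|\le c$, then for every Borel set $S\subset X$
\[
|D_S(M)-D_S(N)|\le\|M-N\|\sum_{n\ge1}\frac{n^{1+n/2}\,c^{n-1}(2\e^{-K_1})^n}{n!},
\]
and the sum is finite.
\end{lemma}
\Proof In the two $n\times n$ minors, take the factor $\e^{-s_i/2}$ out of the $i$th row and the $i$th column, for each $i$. Now change one minor into the other, one row at a time. By Hadamard's inequality each of the $n$ steps changes the value by at most $n^{n/2}c^{n-1}\|M-N\|\prod_i\e^{-s_i}$. The integral of $\e^{-s}$ over $X$ is $2\e^{-K_1}$, and the sum converges because $n!\ge(n/\e)^n$. The case $N=0$ shows that the Fredholm series themselves converge. \QED

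\section{The Airy kernel}\label{secA}

Let $\vartheta_s(w):=w^3/3-sw$. We use the two contours, both oriented upwards,
\begin{equation}\label{contours}
W:=\{w=1+(1\pm i)r:\ r\ge0\},\qquad Z:=\{z=-1+iv:\ v\in\R\}.
\end{equation}
On $W\times Z$ we put $m:=|w|+|z|\ge2$. For a function $f$ on $W\times Z$, which may also depend on $s$, we write
\[
\langle f\rangle(s,t):=\frac1{(2\pi i)^2}\int_W\dd w\int_Z\dd z\ \e^{\vartheta_s(w)-\vartheta_t(z)}f(w,z).
\]
Airy's integral reads $2\pi i\,\Ai(s)=\int_W\e^{\vartheta_s(w)}\dd w=\int_Z\e^{-\vartheta_s(z)}\dd z$. Since $\int_0^\infty\e^{-u(w-z)}\dd u=1/(w-z)$ on $W\times Z$, it follows that
\begin{equation}\label{airy}
K_{\Ai}=\Big\langle\frac1{w-z}\Big\rangle .
\end{equation}

\begin{lemma}\label{bound}
If $s,t\ge K_1$ and $|f|\le m^8$ on $W\times Z$, then $|\langle f\rangle(s,t)|\le C\e^{-s-t}$.
\end{lemma}
\Proof In the coordinates \eqref{contours},
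\[
\re\big(\vartheta_s(w)-\vartheta_t(z)\big)=-s-t+\tfrac23+(1-s)r-\tfrac23r^3-v^2 .
\]
Here $(1-s)r\le(1-K_1)r$, and $m^8\exp\big((1-K_1)r-\frac23r^3-v^2\big)$ is integrable. \QED

To turn an absolute error into a relative one we use two well-known facts. The determinant of $K_\Ai$ on $J$ is the probability that the Airy point process has no point in $J$ (see \cite[Sect.~4.2]{AGZ}), and $F_2$ is strictly positive, as \eqref{TW} shows. Hence
\begin{equation}\label{lower}
\det\big(\Id-K_{\Ai}|_J\big)\ge F_2(K_1)>0\qquad\text{for every Borel set }J\subset[K_1,\infty).
\end{equation}

\begin{remark}\rm
The positivity can also be seen without Painlev\'e II. If $F_2(s)=0$, some nonzero $f\in L^2(\R)$ supported in $[s,\infty)$ satisfies $K_\Ai f=f$ on $[s,\infty)$. Since $K_\Ai$ is an orthogonal projection of $L^2(\R)$, this forces $K_\Ai f=f$ on all of $\R$. That is impossible, because $K_\Ai f$ is entire and $f$ vanishes on a half-line.
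\end{remark}

\section{The Pearcey kernel}\label{secP}

In the normalization of \cite{BC},
\[
K_P(x,y):=\frac1{(2\pi i)^2}\int_{\gamma_L\cup\gamma_R}\dd\mu\int_{i\R}\dd\lambda\ \frac{\e^{\Theta_x(\mu)-\Theta_y(\lambda)}}{\lambda-\mu},\qquad
\Theta_x(\mu):=\frac{\mu^4}4-\frac\tau2\mu^2-x\mu .
\]
The contour $\gamma_R$ runs in the open right half-plane from $\e^{i\pi/4}\infty$ to $\e^{-i\pi/4}\infty$, the contour $\gamma_L$ is its image under $\mu\mapsto-\mu$, and $i\R$ is oriented upwards. We denote by $\gamma$ the contour $\gamma_R$ with the opposite (upward) orientation.

\begin{lemma}[Reflection]\label{fold}
For all real $x,y$ and all signs $\alpha,\beta$,
\[
K_P(\alpha x,\beta y)=\frac1{(2\pi i)^2}\int_\gamma\dd\mu\int_{i\R}\dd\lambda\ \e^{\Theta_x(\mu)-\Theta_y(\lambda)}
\left[\frac1{\mu-\alpha\beta\lambda}+\frac{\e^{2x\mu}}{\mu+\alpha\beta\lambda}\right].
\]
\end{lemma}
\Proof Substitute $\mu\mapsto-\mu$ on $\gamma_L$. As $\Theta_0$ is even, we get
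\[
K_P(x,y)=\frac1{(2\pi i)^2}\int_\gamma\dd\mu\int_{i\R}\dd\lambda\ \e^{\Theta_0(\mu)-\Theta_0(\lambda)+y\lambda}
\left[\frac{\e^{-x\mu}}{\mu-\lambda}+\frac{\e^{x\mu}}{\mu+\lambda}\right],
\]
which is the case $\alpha=\beta=+$. Replacing $x$ by $-x$ interchanges the two denominators. Replacing $y$ by $-y$ does the same, after the substitution $\lambda\mapsto-\lambda$. \QED

From now on $\tau=3\Lambda^6$. We abbreviate
\[
\kappa:=3^{1/3}\Lambda,\qquad L:=3^{1/3}\Lambda^4,\qquad\ell:=\tfrac23L^2=2\cdot3^{-1/3}\Lambda^8 ,
\]
so that \eqref{scaling} becomes $a_\pm(s)=\pm\kappa(\ell-s)$. Thus $s=\ell$ is the midpoint of the gap, seen from either end. Define a kernel $H$ on $X$ by
\begin{equation}\label{defH}
H_{\alpha\beta}(s,t):=\begin{cases}\kappa\,\e^{L(s-t)}K_P\big(a_\alpha(s),a_\beta(t)\big)&\text{if }s,t\le\ell,\\[2pt]0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{exact}
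For $s,t\le\ell$ we have $H_{\alpha\beta}(s,t)=\big\langle\e^{Q/L}R_{\alpha\beta}\big\rangle(s,t)$, where
\[
R_{\alpha\alpha}:=\frac1{w-z}+\frac{E}{2L+w+z},\qquad
R_{\alpha,-\alpha}:=\frac1{2L+w+z}+\frac{E}{w-z},
\]
\[
Q:=\frac{w^4-z^4}{12},\qquad E:=\e^{-2(\ell-s)(L+w)} .
\]
\end{prop}
\Proof Apply Lemma \ref{fold} with $x=a_-(s)$, $y=a_-(t)$ and the signs $-\alpha,-\beta$. First move $\gamma$ to $(L+W)/\kappa$ within the right half-plane, and then shift $i\R$ to the vertical line $(L+Z)/\kappa$. Since $L>1$, we have $|\re\lambda|<\re\mu$ throughout, so no pole is crossed. The contours keep their directions at infinity, in which the quartic terms make the integrand decay. Now put $\mu=(L+w)/\kappa$ and $\lambda=(L+z)/\kappa$. Using $\kappa^4=3L$ and $\tau=\kappa^2L$, we find
\[
\Theta_x(\mu)=\frac{(L+w)^4}{12L}-\frac L2(L+w)^2+(\ell-s)(L+w)
=\frac{L^3}4-Ls+\vartheta_s(w)+\frac{w^4}{12L},
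\]
and likewise for $\Theta_y(\lambda)$. The terms $L^3/4$ cancel, and $\e^{-L(s-t)}$ is removed by the exponential in \eqref{defH}. Finally $\e^{2x\mu}=E$, so the square bracket times $\kappa\,\dd\mu\,\dd\lambda$ equals $R_{\alpha\beta}\,\dd w\,\dd z$. \QED

\section{Factorization of the Pearcey gap probability at large time}\label{secM}

We can now state and prove the factorization. Recall that $\tau$ and $a_\pm$ are given by \eqref{scaling}.

\begin{shaded}
\begin{theorem}\label{main1}
For $\Lambda\ge1$ and $K_1\le\rho,\sigma\le2\cdot3^{-1/3}\Lambda^8$,
\[
\det\big(\Id-K_P|_{[a_-(\rho),a_+(\sigma)]}\big)=F_2(\rho)\,F_2(\sigma)\,\big(1+\mathcal O(\Lambda^{-4})\big),
\]
where the implied constant depends only on $K_1$.
\end{theorem}
\end{shaded}

This is the case $J_-=[\rho,\infty)$, $J_+=[\sigma,\infty)$ of the following statement.

\begin{theorem}\label{main2}
Let $\Lambda\ge1$, let $J_-,J_+\subset[K_1,\infty)$ be Borel sets, possibly depending on $\Lambda$, and put
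\[
I:=\{a_-(s):s\in J_-,\ s\le\ell\}\cup\{a_+(s):s\in J_+,\ s\le\ell\}.
\]
Then, with an implied constant that depends only on $K_1$,
\[
\det\big(\Id-K_P|_I\big)=\det\big(\Id-K_{\Ai}|_{J_-}\big)\det\big(\Id-K_{\Ai}|_{J_+}\big)\big(1+\mathcal O(\Lambda^{-4})\big).
\]
\end{theorem}

\begin{remark}\rm
The multi-interval theorem of \cite{BC} is the case
\[
J_-=\bigcup_{j=1}^{n}[\rho_{2j-1},\rho_{2j}]\cup[\rho_{2n+1},\infty),\qquad
J_+=\bigcup_{j=1}^{k}[\sigma_{2j-1},\sigma_{2j}]\cup[\sigma_{2k+1},\infty).
\]
Once $\ell$ exceeds all the finite endpoints, the images of the two half-lines meet at the origin and form the central interval $[a_-(\rho_{2n+1}),a_+(\sigma_{2k+1})]$. Omitting the half-lines gives the variant with no central interval.
\end{remark}

\subsection{Approximation of the kernel}

Let $A_{\alpha\beta}:=\delta_{\alpha\beta}K_{\Ai}$. By \eqref{airy} and Lemma \ref{bound} we have $|A_{\alpha\beta}(s,t)|\le C\e^{-s-t}$, so that $\|A\|\le C$.

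\begin{lemma}\label{approx}
$\|H-A\|\le C/L$.
\end{lemma}
\Proof Suppose first that $s,t\le\ell$. On $W\times Z$ we have $\re w\ge1$ and $\re z=-1$, hence
\begin{equation}\label{easy}
|w-z|\ge2,\qquad|2L+w+z|\ge2L,\qquad|E|\le\e^{(s-\ell)/2}.
\end{equation}
Moreover $|Q|\le m^4$. Since $4r-8r^3\le3$ for $r\ge0$, we also have
\begin{equation}\label{reQ}
12\re Q=(1+4r-8r^3-4r^4)+8-(v^2-3)^2\le12 .
\end{equation}
If $\re\zeta\le1$, then $|\e^\zeta|\le\e$ and $|\e^\zeta-1|\le\e|\zeta|$. Taking $\zeta=Q/L$ gives
\[
\Big|\e^{Q/L}R_{\alpha\beta}-\frac{\delta_{\alpha\beta}}{w-z}\Big|
\le\e\,\Big|R_{\alpha\beta}-\frac{\delta_{\alpha\beta}}{w-z}\Big|+\frac{|\e^{Q/L}-1|}{|w-z|}
\le Cm^4\big(L^{-1}+\e^{(s-\ell)/2}\big).
\]
By Prop.~\ref{exact}, formula \eqref{airy} and Lemma \ref{bound},
\[
\e^{(s+t)/2}\big|(H-A)_{\alpha\beta}(s,t)\big|\le C\e^{-(s+t)/2}\big(L^{-1}+\e^{(s-\ell)/2}\big)\le C\big(L^{-1}+\e^{-\ell/2}\big).
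\]
If instead $\max(s,t)>\ell$, then $H_{\alpha\beta}(s,t)=0$ and the left side is at most $C\e^{-(s+t)/2}\le C\e^{-\ell/2}$. The lemma follows because $\e^{-\ell/2}=\e^{-L^2/3}\le3L^{-2}$. \QED

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

Let $S:=(\{-\}\times J_-)\cup(\{+\}\times J_+)$. The map $(\alpha,s)\mapsto a_\alpha(s)$ sends $S\cap\{s<\ell\}$ bijectively onto $I\setminus\{0\}$ and multiplies lengths by $\kappa$. The factors $\e^{L(s-t)}$ in \eqref{defH} cancel in each minor of the Fredholm series. Hence, term by term,
\[
\det\big(\Id-K_P|_I\big)=D_S(H).
\]
Since $A$ is block diagonal,
\[
\det\big(\Id-K_{\Ai}|_{J_-}\big)\det\big(\Id-K_{\Ai}|_{J_+}\big)=D_S(A).
\]
Lemmas \ref{hadamard} and \ref{approx} give $|D_S(H)-D_S(A)|\le C/L$, while $D_S(A)\ge F_2(K_1)^2>0$ by \eqref{lower}. As $L=3^{1/3}\Lambda^4$, division by $D_S(A)$ proves Thm.~\ref{main2}, and with it Thm.~\ref{main1}. \QED

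\appendix
\section{Vanishing of the first correction}\label{app}

One more term of the same expansion extends to the whole gap the rate $\tau^{-4/3}$ found in \cite{ACvM} at a single edge. The off-diagonal term below has the same form as the one found in \cite{Bor} for the GUE, where it also contributes only at second order.

\begin{prop}
Theorems \ref{main1} and \ref{main2} hold with $\mathcal O(\Lambda^{-8})$ in place of $\mathcal O(\Lambda^{-4})$.
\end{prop}
\Proof Define a kernel $B$ on $X$ by
\[
B_{\alpha\alpha}:=\Big\langle\frac Q{w-z}\Big\rangle=\frac1{12}\big(\partial_s^4-\partial_t^4\big)K_{\Ai}(s,t),\qquad
B_{\alpha,-\alpha}:=\Big\langle\frac12\Big\rangle=\frac12\Ai(s)\Ai(t).
\]
By Lemma \ref{bound}, $\|B\|\le C$. For $s,t\le\ell$, the diagonal and off-diagonal entries of $H-A-B/L$ are $\langle f_1\rangle$ and $\langle f_2\rangle$ respectively, where
\[
f_1=\frac{\e^{Q/L}-1-Q/L}{w-z}+\frac{\e^{Q/L}E}{2L+w+z},\qquad
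f_2=\frac{\e^{Q/L}-1-(w+z)/(2L)}{2L+w+z}+\frac{\e^{Q/L}E}{w-z}.
\]
For $\re\zeta\le1$ we have $|\e^\zeta-1-\zeta|\le\e|\zeta|^2$. Together with \eqref{easy} and \eqref{reQ}, this gives $|f_1|,|f_2|\le Cm^8(L^{-2}+\e^{(s-\ell)/2})$. The last steps of the proof of Lemma \ref{approx} now yield $\|H-A-B/L\|\le CL^{-2}$. By Lemma \ref{hadamard},
\[
|D_S(H)-h(1/L)|\le CL^{-2},\qquad\text{where }h(\epsilon):=D_S(A+\epsilon B).
\]
The bounds in the proof of that lemma also show that $h$ is entire, and that $|h|\le C$ on the unit disk.

Consider the operation $M_{\alpha\beta}(s,t)\mapsto\alpha\beta\,M_{\beta\alpha}(t,s)$. It transposes each minor of the Fredholm series and conjugates it by a diagonal matrix of signs, so it preserves $D_S$. It fixes $A$. It sends $B$ to $-B$, because $B_{\alpha\alpha}$ is antisymmetric in $(s,t)$ and $B_{\alpha,-\alpha}$ is symmetric. Therefore $h$ is even, and Schwarz's lemma gives $|h(1/L)-h(0)|\le CL^{-2}$. Thus $|D_S(H)-D_S(A)|\le CL^{-2}$, and we divide by $D_S(A)$ as before. \QED

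\end{document}
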